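\documentclass[reprint,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{An anomaly-free leptophilic flavon and the sharp limit on its flavour violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In view of the coming searches for $\mu\to ea$, we determine how much lepton flavour violation (LFV) an anomaly-free leptophilic axion-like particle (ALP) can have if it is the phase of a single Froggatt-Nielsen flavon. We allow arbitrary charges and insertions of both the flavon and its conjugate. At leading order in the expansion parameter, the electron coupling cannot vanish, and the LFV couplings of the electron lie under a half-ellipse fixed by the three Yukawa exponents. An explicit family of models attains this bound. Contrary to earlier conclusions, one U(1) with order-one coefficients gives an observable signal: a benchmark allows ${\rm BR}(\mu\to ea)=2\times10^{-7}$ under the latest red-giant limit, within reach of Mu3e and MACE. For ALP masses below a keV, no model of the class exceeds about $8\times10^{-7}$.
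\end{abstract}

\maketitle

\section{Introduction}

The electron-recoil excess of XENON1T \cite{X1T} drew attention to axion-like particles (ALPs) that couple to leptons but have no electromagnetic anomaly \cite{NTY,TYY}. XENONnT has since excluded the excess \cite{XnT}, but these particles remain dark matter candidates and targets for lepton flavour violation (LFV) experiments \cite{CRZZ,Panci,Ziegler}. Red giants now limit their electron coupling very strongly \cite{RG}, while Mu3e \cite{Mu3e} and MACE \cite{MACE} plan to improve the search for $\mu\to ea$ by more than an order of magnitude. Which probe wins depends on the ratio $\rho$ of the $\mu$--$e$ coupling to the electron coupling, and a theory of flavour should predict it.

The simplest such theory identifies the ALP with the phase of a Froggatt-Nielsen (FN) flavon \cite{FN,flaxion,axiflavon}. Han, L\'opez-Ib\'a\~nez, Melis, Vives and Yang built an anomaly-free model of this type and found its LFV too small to observe \cite{Han1}. They obtained a testable signal by postulating large mixing from a bigger symmetry. In \cite{Han2} they examined more U(1) assignments, again found them out of reach, and constructed U(2) models with three flavons. Panci et al.\ showed that LFV decays can produce ALP dark matter if the electron coupling is suppressed, which they treated as a free choice \cite{Panci}.

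In the U(1) models of \cite{Han1,Han2}, only the flavon, and not its conjugate, enters the charged-lepton Yukawa matrix. Nothing requires this without supersymmetry, and textures with both insertions are familiar from other studies \cite{Huitu,Fedele,Cornella}. Here we solve the problem for this whole class. We prove a lower bound on the electron coupling and an upper bound on LFV, both independent of the charges, and we give models that attain them. With the same charged leptons, scalar multiplets and mass exponents as in \cite{Han1}, the allowed $\mu\to ea$ rate grows by two orders of magnitude.

Section~\ref{sec:models} defines the class and presents two models. The experimental input is given in section~\ref{sec:constraints}. In section~\ref{sec:results} we prove the bounds and apply them, and we conclude in section~\ref{sec:conclusions}.

\section{Models}
\label{sec:models}

A global U(1) is broken by a flavon of unit charge, $\phi=f e^{ia/f}/\sqrt2$. The lepton doublets $L_i$, the singlets $e_j$ and the Higgs doublet $H_\ell$ have charges $q_i$, $p_j$ and $-h$. The quarks and their doublet $H_q$ are neutral, and for $h=0$ the two Higgs doublets can be the same field. The Yukawa terms are
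\beq
-{\cal L}_Y=c_{ij}\Big(\frac{\phi}{\Lambda}\Big)^{n_{ij}}\bar L_iH_\ell e_j+{\rm h.c.},\quad n_{ij}=q_i-p_j+h .
\eeq
The $n_{ij}$ are integers, and $\phi^n$ stands for $(\phi^*)^{|n|}$ if $n<0$. With $\eps=f/(\sqrt2\Lambda)$,
\beq
Y_{ij}=c_{ij}\,\eps^{|n_{ij}|},\qquad Y=U_LDU_R^\dagger ,
\eeq
where $D={\rm diag}(y_e,y_\mu,y_\tau)$. The electromagnetic anomaly vanishes if
\beq
\label{eq:anom}
\sum_iq_i=\sum_jp_j\quad\Longleftrightarrow\quad n_{11}+n_{22}+n_{33}=3h .
\eeq
The ALP mass $m_a$ is a free parameter from soft breaking.

Let $q$ and $p$ denote the diagonal charge matrices, and define $X_L=U_L^\dagger qU_L$ and $X_R=U_R^\dagger pU_R$. Removing $a$ from the Yukawa terms gives
\begin{align}
{\cal L}_a&=\frac{\partial_\mu a}{2f}\,\bar e_k\gamma^\mu\big(C^V_{kl}+\gamma_5C^A_{kl}\big)e_l ,\\
C^V&=-X_L-X_R,\qquad C^A=X_L-X_R .
\end{align}
We write $C_{kk}=C^A_{kk}$, and $|C_{kl}|^2=|C^V_{kl}|^2+|C^A_{kl}|^2$ for $k\ne l$. The quantity of interest is
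\beq
\rho=|C_{\mu e}|/|C_{ee}| .
\eeq
We work at tree level. For $h\neq0$ the ALP is leptophilic only if $v_\ell\equiv\langle H_\ell\rangle\ll v=174$~GeV, and we neglect mixing effects of order $v_\ell^2/v^2$.

The charges fix the mass hierarchy as follows. Call $k$ entries of $n$ in different rows and columns a \emph{$k$-matching}, and call the sum of their moduli its \emph{cost}. Let $W_k$ be the least cost of a $k$-matching. For generic $c_{ij}$, the largest $k\times k$ minor of $Y$ is of order $\eps^{W_k}$. By the Cauchy-Binet formula, so is the product of the $k$ largest $y$'s. Hence $y_k\sim\eps^{\nu_k}$, with
\beq
\nu_\tau=W_1,\quad \nu_\mu=W_2-W_1,\quad \nu_e=W_3-W_2 .
\eeq
We abbreviate $S=W_2=\nu_\mu+\nu_\tau$.

Our assumption is that the charges, and not a cancellation, explain the masses. Precisely, $\nu_e>\nu_\mu>\nu_\tau$, and for some fixed $\kappa$
\beq
\label{eq:nat}
|c_{ij}|\le\kappa,\qquad \kappa^{-1}\le y_k/\eps^{\nu_k}\le\kappa .
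\eeq

\subsection{Model A: one Higgs doublet}

The models of \cite{Han1,Han2} use a charged second doublet to satisfy eq.~\eqref{eq:anom}. Conjugate insertions make this unnecessary. For $h=0$, $q=(14,-12,-2)$ and $p=(6,-7,1)$,
\beq
n=\begin{pmatrix}8&21&13\\-18&-5&-13\\-8&5&-3\end{pmatrix}.
\eeq
Then $(W_1,W_2,W_3)=(3,8,16)$ and $(\nu_e,\nu_\mu,\nu_\tau)=(8,5,3)$. With $\eps=0.22$, the three powers of $\eps$ match the Standard Model Yukawa couplings within a factor of two. We show in section~\ref{sec:results} that the relation $\nu_e=\nu_\mu+\nu_\tau$ is forced whenever $h=0$.

\subsection{Model B: large mixing}

Given any exponents $\nu_e>\nu_\mu>\nu_\tau\ge0$, choose $3h=\nu_e+S$ and
\beq
q+h=(\nu_e+S,\,-\nu_\tau,\,\nu_\tau),\qquad p=(S,-S,0).
\eeq
Both $q$ and $p$ are traceless, and
\beq
\label{eq:nB}
n=\begin{pmatrix}\nu_e&\nu_e+2S&\nu_e+S\\-S-\nu_\tau&\nu_\mu&-\nu_\tau\\-\nu_\mu&S+\nu_\tau&\nu_\tau\end{pmatrix}.
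\eeq
Inspection gives $W_1=\nu_\tau$ and $W_2=S$. Every 3-matching costs at least $3h$, and the diagonal attains this, so the model has the chosen exponents.

Let $\Delta_{ij}$ be the cofactors of $Y$. Exactly two of them, $\Delta_{11}$ and $\Delta_{12}$, are of order $\eps^S$, and the others are smaller. The first carries flavon charge $S$ and the second $-S$. Their ratio
\beq
\tan\theta=\lim_{\eps\to0}|\Delta_{12}/\Delta_{11}|
\eeq
depends only on the $c_{ij}$. For $\nu_\tau>0$ it equals $|c_{23}c_{31}/c_{22}c_{33}|$.

The electron dominates $(Y^{-1})_{ji}=\Delta_{ij}/\det Y$, so its eigenvectors can be read from the cofactors (cf.\ \cite{vG}). As $\eps\to0$, and up to phases, $e_L\to(1,0,0)$ and $e_R\to(\cos\theta,\sin\theta,0)$. The largest entries of $Y$ are in the third column, so $\tau_R\to(0,0,1)$ and $\mu_R\to(-\sin\theta,\cos\theta,0)$. Two fields of \emph{opposite charge} thus mix at order one, and
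\beq
\label{eq:CB}
\begin{aligned}
C_{ee}&=\tfrac13(2\nu_e-S)+2S\sin^2\theta,\\
|C_{\mu e}|&=\sqrt2\,S\,|\sin2\theta| .
\end{aligned}
\eeq
The $\mu$--$e$ current is right-handed ($V+A$), and $C_{\tau e}\to0$.

As a benchmark we take $(\nu_e,\nu_\mu,\nu_\tau)=(4,2,0)$ and $h=2$, as in Model~I of \cite{Han1}. The lepton charges are now
\beq
q=(4,-2,-2),\qquad p=(2,-2,0).
\eeq
A $Z_2$ under which $H_\ell$ and $e_j$ are odd keeps $H_q$ away from the charged leptons. It is broken only by a small coupling $\phi^2H_q^\dagger H_\ell$, which ties the phases of the doublets to the flavon and leaves a single light pseudoscalar. Consider
\beq
\label{eq:bench}
Y=\begin{pmatrix}0.51\,\eps^4&\eps^8&\eps^6\\1.2\,\eps^2&2\,\eps^2&0\\ \eps^2&\eps^2&1\end{pmatrix},\qquad\eps=0.16 .
\eeq
The zero is a choice of basis for $L_2$ and $L_3$, which have equal charges. Here $\Delta_{11}=2\eps^2$ and $\Delta_{12}=-1.2\eps^2$. Up to relative terms of order $\eps^4$, we have $y_\tau=1$, $y_\mu y_\tau=\sqrt{5.44}\,\eps^2$ and $\det Y=1.02\eps^6$. This gives $m_\mu/m_\tau=0.060$ and $m_e/m_\tau=2.9\times10^{-4}$, as observed, with $v_\ell\simeq1.8$~GeV. Since $\tan\theta=0.6$,
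\beq
\label{eq:benchC}
C_{ee}\simeq3.06,\qquad|C_{\mu e}|\simeq2.5,\qquad\rho\simeq0.82 .
\eeq

Large neutrino mixing needs no hierarchy of coefficients. A common shift of the lepton charges changes neither $Y$ nor the physical couplings above, so we may use $q=(3,-3,-3)$. Add three neutral, $Z_2$-even right-handed neutrinos. All their Yukawa couplings to $H_q$ are then of order $\eps^3$. If only their Majorana mass $M$ breaks lepton number, the seesaw yields an anarchic matrix \cite{anarchy} with $m_\nu\sim\eps^6v^2/M$. This is $0.05$~eV for $M\sim10^{10}$~GeV.

\section{Constraints from LFV and astrophysics}
\label{sec:constraints}

For $m_a\ll m_\mu$, the LFV width is $\Gamma(\mu\to ea)=m_\mu^3|C_{\mu e}|^2/(64\pi f^2)$ \cite{CRZZ}. Stellar cooling depends on $g_{ae}=|C_{ee}|m_e/f$. Eliminating $f$,
\beq
{\rm BR}(\mu\to ea)=7.5\times10^{-7}\,\rho^2\Big(\frac{g_{ae}}{10^{-13}}\Big)^2 .
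\eeq
For $m_a\lesssim1$~keV, the tip of the red-giant branch gives $g_{ae}<6.4\times10^{-14}$ at 95\% CL \cite{RG}. Therefore
\beq
\label{eq:BRmax}
{\rm BR}(\mu\to ea)<3.1\times10^{-7}\,\rho^2 .
\eeq
Table~\ref{tab:exp} shows the value of $\rho$ above which each experiment is more sensitive than red giants.

\begin{table}[h]
\begin{tabular}{lcc}
\hline
Experiment & BR$(\mu\to ea)$ & required $\rho$\\
\hline
Jodidio et al.\ \cite{Jodidio} & $2.6\times10^{-6}$ & $2.9$\\
Mu3e$^*$ \cite{Mu3e,CRZZ} & $7.3\times10^{-8}$ & $0.49$\\
MACE$^*$, $V+A$ \cite{MACE} & $3.0\times10^{-8}$ & $0.31$\\
\hline
\end{tabular}
\caption{\label{tab:exp}Present limit and projections ($^*$). The first two entries refer to an isotropic decay and are similar for $V+A$ \cite{CRZZ}.}
\end{table}

X-ray searches constrain ALP dark matter. Without an anomaly, and for $m_a\ll m_e$ \cite{NTY,Panci},
\beq
\label{eq:gg}
\Gamma(a\to\gamma\gamma)=\frac{\alpha^2m_a^3}{64\pi^3f^2}\Big|\sum_kC_{kk}\frac{m_a^2}{12m_k^2}\Big|^2 .
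\eeq

\section{Results}
\label{sec:results}

Define
\beq
A=\frac{2\nu_e-S}{3}>0,\qquad B=\frac{2\nu_e+5S}{3}=A+2S .
\eeq
Our main result is the following. \emph{Every model that satisfies eqs.~\eqref{eq:anom} and \eqref{eq:nat} obeys}
\begin{gather}
A\le|C_{ee}|\le B,\label{eq:T1}\\
\eta_e\big(|C_{\mu e}|^2+|C_{\tau e}|^2\big)\le2\,(|C_{ee}|-A)(B-|C_{ee}|),\label{eq:T2}\\
\eta_\tau\big(|C_{\tau\mu}|^2+|C_{\tau e}|^2\big)\le2\nu_\tau^2,\label{eq:T3}
\end{gather}
\emph{up to terms $\cO(\eps^2)$ whose bound depends on $\kappa$ and the $\nu_k$, but not on the charges.} The kinematic factors are
\beq
\eta_e=\frac{(y_e^{-1}-y_\mu^{-1})^2}{\sum_ky_k^{-2}},\qquad
\eta_\tau=\frac{(y_\tau-y_\mu)^2}{\sum_ky_k^2}.
\eeq
They tend to one as $\eps\to0$, and equal $0.99$ and $0.88$ for the physical masses. We derive the result in four steps.

\emph{1. The couplings as a mean and a variance.}
Give the position $(i,j)$ the probability
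\beq
P_{ij}=\frac{|\Delta_{ij}|^2}{\sum_{kl}|\Delta_{kl}|^2}=\frac{|(Y^{-1})_{ji}|^2}{\cal N},\quad{\cal N}=\sum_ky_k^{-2},
\eeq
and the value $\gamma_{ij}=q_i-p_j$. The matrix with entries $\gamma_{ij}(Y^{-1})_{ji}$ is
\beq
Y^{-1}q-pY^{-1}=U_R\big(D^{-1}X_L-X_RD^{-1}\big)U_L^\dagger .
\eeq
Its scalar product with $Y^{-1}$ gives the mean of $\gamma$,
\beq
\label{eq:mean}
\bar C\equiv\langle\gamma\rangle=\frac1{\cal N}\sum_k\frac{C_{kk}}{y_k^2}.
\eeq
This is the combination that appears in eq.~\eqref{eq:gg}.

For the variance, subtract $\bar CY^{-1}$ from the matrix and take its squared norm. The entries $kl$ and $lk$ combine through Hermiticity of $X_{L,R}$ and the identity
\begin{multline*}
|\alpha L-\beta R|^2+|\beta L-\alpha R|^2\\
=\tfrac12(\alpha+\beta)^2|L-R|^2+\tfrac12(\alpha-\beta)^2|L+R|^2 ,
\end{multline*}
valid for real $\alpha,\beta$. We obtain
\begin{multline}
\label{eq:var}
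{\cal N}\,{\rm Var}\,\gamma=\sum_k\frac{(C_{kk}-\bar C)^2}{y_k^2}
+\frac12\sum_{k<l}\Big[\Big(\frac1{y_k}+\frac1{y_l}\Big)^2|C^A_{kl}|^2\\
+\Big(\frac1{y_k}-\frac1{y_l}\Big)^2|C^V_{kl}|^2\Big].
\end{multline}
Eqs.~\eqref{eq:mean} and \eqref{eq:var} are exact. Keeping only the $\mu e$ and $\tau e$ terms,
\beq
\label{eq:varineq}
\eta_e\big(|C_{\mu e}|^2+|C_{\tau e}|^2\big)\le2\,{\rm Var}\,\gamma .
\eeq

\emph{2. The positions that dominate.}
Let $w_{ij}$ be the least cost of a 2-matching that avoids row $i$ and column $j$, and put $d_{ij}=w_{ij}-S\ge0$. We call $(i,j)$ \emph{leading} if $d_{ij}=0$. We have $|\Delta_{ij}|\le2\kappa^2\eps^{w_{ij}}$ and $\sum|\Delta_{kl}|^2\ge y_\mu^2y_\tau^2\ge\kappa^{-4}\eps^{2S}$. Hence
\beq
\label{eq:P}
P_{ij}\le4\kappa^8\,\eps^{2d_{ij}} .
\eeq
The entries of any 3-matching add up to $3h$. Thus the entries of a 2-matching complementary to $(i,j)$ add up to $t_{ij}=3h-n_{ij}$, and
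\beq
\label{eq:tri}
|t_{ij}|\le w_{ij},\qquad 3|h|\le W_3,\qquad|n_{ij}|\ge W_3-w_{ij}.
\eeq
The last inequality holds because adding $(i,j)$ to that 2-matching produces a 3-matching. In particular, a leading position has $|n_{ij}|\ge\nu_e$.

\emph{3. All leading $n_{ij}$ have the same sign.}
This statement concerns only the charges, so we may prove it with generic $c_{ij}$. Each $\Delta_{ij}$ is then exactly of order $\eps^{w_{ij}}$. Suppose that $(i,j)$ and $(k,l)$ are leading and have opposite signs.

If $i\ne k$ and $j\ne l$, Jacobi's identity reads
\beq
\Delta_{ij}\Delta_{kl}-\Delta_{il}\Delta_{kj}=\pm Y_{rs}\det Y=\cO(\eps^{W_1+W_3}),
\eeq
where $r$ and $s$ are the remaining row and column. Since $W_1+W_3-2S=\nu_e-\nu_\mu>0$, the two products must cancel at order $\eps^{2S}$. So $(i,l)$ is leading too. In all cases, then, two leading positions of opposite sign share a row or a column.

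Write $n_{ij}=x_i-p_j$, with $x_i=q_i+h$. Exchanging $x$ and $p$ if needed, relabelling, and shifting both by a constant, we may assume that $(1,1)$ and $(1,2)$ are leading, with
\beq
x_1=0,\qquad p_1\le-\nu_e,\qquad p_2\ge\nu_e .
\eeq
In a 2-matching of cost $S$, each entry has modulus at most $S-\nu_\tau=\nu_\mu<\nu_e$. The cheapest matching complementary to $(1,2)$ therefore pairs column~1 with a row that has $x<0$. The one complementary to $(1,1)$ pairs column~2 with a row that has $x>0$. Label these rows so that $x_2<0<x_3$. The two matchings are
\beq
\{(2,1),(3,3)\}\quad{\rm and}\quad\{(3,2),(2,3)\}.
\eeq
In each, replace the entry in column~3 by $(1,3)$. The cost cannot fall below $S$, so
\beq
|p_3|\ge|x_3-p_3|,\qquad|p_3|\ge|x_2-p_3| .
\eeq
The first inequality requires $p_3>0$ and the second $p_3<0$, which is a contradiction.

\emph{4. The bounds.}
Reversing all lepton and Higgs charges leaves $Y$ unchanged and flips the sign of the couplings. We may thus take the leading $n_{ij}$ positive. Now
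\beq
\gamma_{ij}=\tfrac13(2n_{ij}-t_{ij})=2h-t_{ij}.
\eeq
With eq.~\eqref{eq:tri}, the first form gives $\gamma_{ij}\ge A$ at leading positions. The second gives $|\gamma_{ij}|\le\frac23W_3+w_{ij}=B+d_{ij}$ at all positions.

So $\gamma\in[A,B]$ at leading positions. By eq.~\eqref{eq:P}, each other position contributes to the first two moments at most $4\kappa^8\eps^{2d}(B+d)^2$, with an integer $d\ge1$. This is $\cO(\eps^2)$ uniformly in the charges. It follows that $A\le\bar C\le B$ and $\langle(\gamma-A)(B-\gamma)\rangle\ge0$, up to $\cO(\eps^2)$. Expanding the product, as in the Bhatia-Davis inequality \cite{BD},
\beq
\label{eq:BD}
{\rm Var}\,\gamma\le(\bar C-A)(B-\bar C)+\cO(\eps^2).
\eeq

Next, repeat step~1 with the weights $P'_{ij}=|Y_{ij}|^2/\sum_ky_k^2$ and the values $n_{ij}$. The matrix with entries $n_{ij}Y_{ij}$ is $U_L[(X_L+h)D-DX_R]U_R^\dagger$, so
\begin{gather}
\langle n\rangle'=\sum_k(C_{kk}+h)\,y_k^2\Big/\sum_ky_k^2,\label{eq:mean2}\\
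\eta_\tau\big(|C_{\tau\mu}|^2+|C_{\tau e}|^2\big)\le2\langle n^2\rangle' .
\end{gather}
Since $P'_{ij}\le\kappa^4\eps^{2(|n_{ij}|-\nu_\tau)}$, we have $\langle n^2\rangle'=\nu_\tau^2+\cO(\eps^2)$. This proves eq.~\eqref{eq:T3}.

Finally, eqs.~\eqref{eq:mean} and \eqref{eq:mean2}, together with $\sum_kC_{kk}=0$, are three linear equations for the $C_{kk}$. Their sources are bounded, and their matrix tends to an invertible one as $\eps\to0$. Hence the $C_{kk}$ are bounded. As $y_e^2/y_\mu^2=\cO(\eps^2)$, eq.~\eqref{eq:mean} gives $C_{ee}=\bar C+\cO(\eps^2)$. Eqs.~\eqref{eq:varineq} and \eqref{eq:BD} then yield eqs.~\eqref{eq:T1} and \eqref{eq:T2}, which completes the proof.

\medskip
The bounds are sharp for every choice of exponents. By eq.~\eqref{eq:CB}, Model~B runs along the whole boundary of eq.~\eqref{eq:T2} as $\theta$ varies. For $\nu_\tau>0$ it also saturates eq.~\eqref{eq:T3} when $|c_{23}|=|c_{33}|$, because $\tau_L$ is then an equal mixture of fields whose charges differ by $2\nu_\tau$.

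Eq.~\eqref{eq:T1} says that an anomaly-free flavon cannot decouple from electrons. To logarithmic accuracy,
\beq
|C_{ee}|\gtrsim\frac{\ln(m_\mu m_\tau/m_e^2)}{3\ln(1/\eps)}\simeq\frac{4.5}{\ln(1/\eps)} .
\eeq
Dividing eq.~\eqref{eq:T2} by $C_{ee}^2$, the right-hand side is largest at $|C_{ee}|=2AB/(A+B)$. At leading order this gives
\beq
\label{eq:rho}
\rho^2\le\frac{2S^2}{AB}=\frac{18\,S^2}{(2\nu_e-S)(2\nu_e+5S)},
\eeq
with equality in Model~B at $\tan^2\theta=A/B$. The measured masses give $y_e/(y_\mu y_\tau)=0.47\,v_\ell/v$, which corresponds to $\nu_e\ge S$. For all such spectra,
\beq
\label{eq:univ}
\rho^2\le\frac{18}{7},\qquad\frac{|C_{\tau\mu}|^2+|C_{\tau e}|^2}{C_{ee}^2}\le\frac92 ,
\eeq
where the second bound uses $A\ge\nu_e/3$ and $\nu_\tau\le\nu_e/2$.

The proof also shows which ingredients large LFV needs. If all $n_{ij}\ge0$, then $3h=W_3$, and $t_{ij}=S$ at every leading position. All leading $\gamma_{ij}$ equal $A$, so $C_{\mu e}=\cO(\eps)$. The U(1) models of \cite{Han1,Han2} thus sit at one end of the half-ellipse. For Model~I of \cite{Han1}, $|\Delta_{12}/\Delta_{11}|=|\Delta_{21}/\Delta_{11}|=0.068$ gives $|C_{\mu e}|\simeq0.14$ and $C_{ee}\simeq2$.

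If $h=0$, as in Model~A, the entries of a cheapest 3-matching add up to zero. Two of them then have total cost $W_3/2$, so $W_3\ge2S$ and $\nu_e\ge S$. On the other hand, a leading position has $\nu_e\le|n_{ij}|=|t_{ij}|\le S$. Therefore $\nu_e=S$, that is,
\beq
m_e\sim m_\mu m_\tau/v\simeq1.1~{\rm MeV},
\eeq
which is right within about a factor of two. By step~3 all leading $\gamma_{ij}$ coincide, so $|C_{ee}|=\nu_e$ and again $C_{\mu e}=\cO(\eps)$. Unsuppressed $\mu\to ea$ therefore requires both conjugate insertions and a charged lepton Higgs.

\begin{table}[h]
\begin{tabular}{lccc}
\hline
Model & $(\nu_e,\nu_\mu,\nu_\tau)$ & $\rho$ & largest BR\\
\hline
Model I of \cite{Han1} & $(4,2,0)$ & $0.07$ & $1.5\times10^{-9}$\\
Model B, eq.~\eqref{eq:bench} & $(4,2,0)$ & $0.82$ & $2.0\times10^{-7}$\\
Model B, optimal $\theta$ & $(5,3,1)$ & $1.26$ & $4.9\times10^{-7}$\\
Upper bound & $\nu_e\ge S$ & $1.60$ & $7.9\times10^{-7}$\\
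\hline
\end{tabular}
\caption{\label{tab:res}Leading-order values of $\rho$, and the largest ${\rm BR}(\mu\to ea)$ allowed by eq.~\eqref{eq:BRmax}.}
\end{table}

Table~\ref{tab:res} combines these results with the red-giant limit. The whole class lies below the present laboratory bound, but Model~B is within reach of both future searches. For the benchmark, red giants require $f>2.4\times10^{10}$~GeV, whereas Mu3e reaches $4.1\times10^{10}$~GeV and MACE $6.4\times10^{10}$~GeV. No tuning of $\theta$ is involved. For the exponents $(4,2,0)$,
\beq
\rho=\frac{2\sqrt2\tan\theta}{1+3\tan^2\theta},
\eeq
which exceeds the Mu3e threshold for $0.2<\tan\theta<1.7$.

At realistic $\eps$ the $\cO(\eps^2)$ terms can matter in particular models, so the last row of table~\ref{tab:res} is a leading-order limit. A given model can be checked with the exact eqs.~\eqref{eq:mean} and \eqref{eq:var}. For eq.~\eqref{eq:bench}, $P_{11}=0.735$ and $P_{12}=0.265$, while the other positions carry $10^{-4}$ in total. Also $\tau_R\simeq(\eps^2,\eps^2,1)$ gives $|C_{\tau e}|\simeq0.1$. The couplings in eq.~\eqref{eq:benchC} are thus accurate to better than one percent.

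We close with the consequences for dark matter. By eq.~\eqref{eq:mean}, the two-photon amplitude is proportional to $\bar C$, which is bounded away from zero. Eqs.~\eqref{eq:gg} and \eqref{eq:univ} turn any $\mu\to ea$ signal into an upper limit on the partial lifetime,
\beq
\tau_{\gamma\gamma}\lesssim1.2\times10^{28}\,{\rm s}\,\Big(\frac{10\,{\rm keV}}{m_a}\Big)^7\frac{10^{-7}}{{\rm BR}(\mu\to ea)} .
\eeq
According to \cite{Panci}, freeze-in from LFV decays needs $m_a\gtrsim10$~keV. For an X-ray limit of $10^{28}$~s, it also needs an LFV coupling larger than about $10\,(m_a/10\,{\rm keV})^3|C_{ee}|$. By eq.~\eqref{eq:univ}, the three LFV couplings added in quadrature stay below $2.7\,|C_{ee}|$. Within the accuracy of those estimates, no single-flavon model of our class realises that mechanism.

\section{Conclusions}
\label{sec:conclusions}

We have found the largest LFV that a single anomaly-free leptophilic flavon can produce, for arbitrary charges and at leading order in $\eps$. The lepton mass exponents set a floor on the electron coupling and a sharp ceiling, eq.~\eqref{eq:rho}, on the ratio $\rho$. The ceiling is reached when equal powers of the flavon and of its conjugate mix leptons of opposite charge. A non-Abelian symmetry is therefore not needed for an observable signal: one U(1) gives a right-handed $\mu\to ea$ decay that Mu3e and MACE can probe beyond the red-giant limit.

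The bounds do not cover several independent spurions, discrete FN groups, or zeros and cancellations that violate eq.~\eqref{eq:nat}. For a leptophilic anomaly-free ALP lighter than a keV, a branching ratio well above $10^{-6}$ would point to one of these.

\end{document}
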